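\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bK}{\mathbb K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\um}{{\underline\mu}}
\newcommand{\T}{\mathbf T}
\newcommand{\hT}{\widehat{\mathbf T}}
\newcommand{\bP}{\mathbf P}
\newcommand{\E}{\mathsf E}
\newcommand{\F}{\mathsf F}
\newcommand{\K}{\mathsf K}
\newcommand{\KO}{\boldsymbol K_0^\Delta}
\newcommand{\pp}[1]{(\!(#1)\!)}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\ch}{ch}
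\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\nh}{NH}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\id}{Id}

\title[A short proof of the dgKLRW categorification theorem]
{Signed permutations and the categorification of tensor products of
infinite-dimensional $\slt$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dupont and Naisse showed that derived categories of dg-enhanced KLRW algebras
categorify arbitrary tensor products of Verma modules and integrable modules of
quantum $\slt$. We give a short and self-contained proof of their theorem,
including the basis theorem and the categorical commutator relation.
The defining relations are read as braid relations in a Weyl group of type~$B$,
which makes rewriting theory unnecessary. The Grothendieck group is then found
by counting simple modules.
\end{abstract}

\maketitle

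\section{Introduction}

Tensor products of representations of quantum groups underlie the
Reshetikhin--Turaev invariants, and lifting them to categories is a first step
towards link homology. For finite-dimensional representations of $\slt$, this was
done with category $\mathcal O$ in \cite{BFK,FKS}. Building on the algebras of
Khovanov--Lauda \cite{KL} and Rouquier \cite{Ro}, Webster \cite{We} treated all
tensor products of integrable highest weight modules, by means of the diagram
algebras now called \emph{KLRW algebras}.

\smallskip

Verma modules were categorified by Naisse and Vaz \cite{NV1,NV2,NV3}, who replaced
the cyclotomic relation by an odd generator. Lacabanne, Naisse and Vaz \cite{LNV}
combined the two constructions in the presence of one Verma factor. The general
case for $\slt$ is due to Dupont and Naisse \cite{DN}: their \emph{dgKLRW algebra}
$\T^\um$ categorifies a tensor product $L(\um)$ of Verma and integrable modules,
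in any number and order. Guicardi \cite{Gu} has recently constructed braiding
functors on these categories, taking the results of \cite{DN} as input.

\smallskip

The proof in \cite{DN} has three stages. A basis of $\T^\um$ is obtained from a
rewriting system modulo isotopy and a polynomial action of a deformed algebra.
The commutator relation is deduced with the help of computations from
\cite{NV3,LNV}. Finally, the Grothendieck group is computed from projective
modules, using the theory of positive dg-algebras of \cite{Na} and a description
of the primitive idempotents.

\subsection{Content of the paper}

We give a new proof of the main result of \cite{DN}, the isomorphism of
$U_q(\slt)$-modules
\[
L(\um)\xrightarrow{\ \simeq\ }{}_\bQ\KO(\T^\um),\qquad v_\rho\mapsto[\bP_\rho],
\]
for all strings of weights $\um$ and over any field (Theorem~\ref{thm:main}).
We also prove the basis theorem and the commutator relation over any commutative
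ring (Theorems~\ref{thm:basis} and~\ref{thm:comm}). Beyond the basics of derived
categories, we only use standard facts on Coxeter groups and nilHecke algebras,
which are stated in Section~\ref{sec:prelim}. The standard modules of
\cite[\S7]{DN} play no part in these theorems and are not discussed.

\subsubsection{Signed permutations}
The odd generator of $\T^\um$, called the nail, behaves like the extra simple
reflection of type~$B$. Up to signs and shorter diagrams, the nail and the
crossings square to zero and satisfy the braid relations. Hence the reduced words
of signed permutations span the algebra, by the Matsumoto--Tits theorem. They are
independent by a leading term argument in the skew group algebra of a Koszul
complex. There is no rewriting system, and so no termination or confluence to
check.

\subsubsection{Counting simple modules}
The Grothendieck group is generated by the simple modules. In each weight, their
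number is at most the dimension of the weight space of $L(\um)$. On the other
hand, the characters of the modules $\bP_\rho$ form a Gram matrix of the
Shapovalov form, whose rank is that dimension. The theorem follows by comparing
the two counts. This needs neither projective resolutions, nor primitive
idempotents, nor the commutator relation. The latter is obtained separately, by
expanding one rational function at infinity.

\subsubsection{Earlier work}
The algebras and the three theorems are those of \cite{DN}. So is the deformation
of the Verma strands by a parameter, credited there to Stroppel. Spanning by
reduced words is the usual argument for KLR algebras \cite{KL,Ro}, and
Varagnolo--Vasserot \cite{VV} use it in type~$B$ for a different algebra. The
four-term relation for the odd generator already appears in \cite{NV2}.
Realizing nilHecke algebras in a skew group algebra goes back to Kostant--Kumar
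\cite{KoKu}. The permutation action on the odd variables and the Koszul
differential are related to the extended nilHecke algebra in \cite{AEHL}, and our
formulas for colored crossings are those of \cite{We}. Labeling simple modules by
an extremal idempotent follows \cite{KL,KR,We}, and the Shapovalov form is used
for the lower bound in \cite{We,LNV,DN}. The rational function in
Theorem~\ref{thm:comm} is the analog of the generating series for bubbles in
\cite{La,We}.


\section{Quantum \texorpdfstring{$\slt$}{sl2} and its representations}

Let $\beta$ be a formal parameter and $\lambda=q^\beta$. Identify the monomials
$q^i\lambda^j$ with $\bZ^2$, and fix an additive total order on $\bZ^2$ for which
$q$ and $\lambda$ are positive. A set of monomials is \emph{cone bounded} if it
lies in a translate of a cone spanned by finitely many positive elements. In such
a set, the exponent of $q$ is bounded below once that of $\lambda$ is fixed. The
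series with cone bounded support form a ring $R=\bZ\pp{q,\lambda}$ and a field
$\bQ\pp{q,\lambda}$, see \cite{AK}. Representations are taken over this field.
We put $[m]_q=(q^m-q^{-m})/(q-q^{-1})$ for $m\in\bZ\beta+\bZ$.

The algebra $U_q(\slt)$ has generators $E,F,K^{\pm1}$, relations
\[
KE=q^2EK,\qquad KF=q^{-2}FK,\qquad EF-FE=\frac{K-K^{-1}}{q-q^{-1}},
\]
and coproduct $\Delta K=K\otimes K$, $\Delta F=F\otimes K+1\otimes F$,
$\Delta E=E\otimes1+K^{-1}\otimes E$.

\subsection{Tensor products}
For $\mu\in\bN\sqcup(\beta+\bZ)$, let $L(\mu)$ be the simple module generated by a
vector $v_\mu$ with $Ev_\mu=0$ and $Kv_\mu=q^\mu v_\mu$. It has basis $F^jv_\mu$,
where $0\le j\le\mu$ in the \emph{integrable} case $\mu\in\bN$, and $j\ge0$ in the
\emph{Verma} case. Fix $\um=(\mu_1,\dots,\mu_r)$ and put $|\um|=\sum_i\mu_i$ and
$L(\um)=L(\mu_1)\otimes\dots\otimes L(\mu_r)$. Let $L_b$ be the weight space where
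$K=q^{|\um|-2b}$.

Let $\cP_b$ be the set of $\rho\in\bN^r$ with sum $b$, and let $\cP_b^\um$ be the
subset where $\rho_i\le\mu_i$ for all $\mu_i\in\bN$. We write $\eps_i$ for the
unit vectors of $\bN^r$. We order $\cP_b$ by declaring $\kappa<\rho$ if
$\kappa_i<\rho_i$ at the last index where they differ. Put
\[
v_\rho=F^{\rho_r}\bigl(\cdots F^{\rho_2}(F^{\rho_1}v_{\mu_1}\otimes v_{\mu_2})
\cdots\otimes v_{\mu_r}\bigr)\in L_b,
\qquad
\overline v_\rho=v_\rho\Big/\prod_i[\rho_i]_q!.
\]

\begin{lem}\label{lem:vbasis}
The $v_\rho$ with $\rho\in\cP_b^\um$ form a basis of $L_b$.
\end{lem}

\begin{proof}
The formula for $\Delta F$ gives
\begin{equation}\label{eq:Fm}
F^m(u\otimes v_\mu)=\sum_{j=0}^m c_j\,F^{m-j}u\otimes F^jv_\mu,
\qquad c_0=q^{m\mu},\quad c_m=1.
\end{equation}
Let $\tilde v_\rho=F^{\rho_1}v_{\mu_1}\otimes\dots\otimes F^{\rho_r}v_{\mu_r}$. By
induction on $r$, the difference $v_\rho-\tilde v_\rho$ is a combination of
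$\tilde v_\kappa$ with $\kappa<\rho$. The $\tilde v_\kappa$ with
$\kappa\in\cP_b^\um$ form a basis, and the others are zero.
\end{proof}

\subsection{The Shapovalov form}
Make the basis $F^jv_\mu$ of $L(\mu)$ orthogonal, with
\[
(F^jv_\mu,F^jv_\mu)=\prod_{l=1}^jq^{\mu-2l+1}[l]_q[\mu-l+1]_q\ne0,
\]
and give $L(\um)$ the product form. It is symmetric and non-degenerate, and
\begin{equation}\label{eq:adj}
(Fu,v)=(u,qEKv).
\end{equation}
For one factor this holds since $EF^jv_\mu=[j]_q[\mu-j+1]_qF^{j-1}v_\mu$. It
passes to tensor products since $\Delta(qEK)=qEK\otimes K+1\otimes qEK$.

We picture $\kappa\in\bN^r$ as the sequence
$\mu_1\bullet^{\kappa_1}\mu_2\bullet^{\kappa_2}\cdots\mu_r\bullet^{\kappa_r}$, in
which $\mu_i$ has weight $\mu_i$ and $\bullet$ has weight $-2$. Let
$m_a=m_a(\kappa)$ be the total weight to the left of the $a$-th $\bullet$, and let
$\kappa\sm a$ be obtained by deleting that $\bullet$. For $r\ge2$, let $\um'$ and
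$\kappa'$ be obtained by deleting $\mu_r$, so that
$\kappa'=(\kappa_1,\dots,\kappa_{r-2},\kappa_{r-1}+\kappa_r)$.

\begin{lem}\label{lem:form}
We have
\begin{align}
(v_\kappa,Fv)&=q^{|\um|-2b-1}\sum_{a=1}^{b+1}[m_a]_q\,(v_{\kappa\sm a},v)
&&\text{for }\kappa\in\cP_{b+1},\ v\in L_b,\label{eq:formF}\\
(v_\kappa,u\otimes v_{\mu_r})&=q^{\kappa_r\mu_r}(v_{\kappa'},u)
&&\text{for }\kappa\in\cP_b,\ u\in L(\um').\label{eq:formI}
\end{align}
\end{lem}

\begin{proof}
Since $E(u\otimes v_\mu)=Eu\otimes v_\mu$, commuting $E$ past each $F$ gives
$Ev_\kappa=\sum_a[m_a]_qv_{\kappa\sm a}$. Now \eqref{eq:formF} follows from
\eqref{eq:adj}. For \eqref{eq:formI}, only the term $j=0$ of \eqref{eq:Fm}
contributes.
\end{proof}


\section{Preliminaries and conventions}\label{sec:prelim}

\subsection{Asymptotic Grothendieck groups}
Our dg-algebras and dg-modules have a homological grading, recorded by a variable
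$h$, and a $\bZ^2$-grading, recorded by $q$ and $\lambda$. Differentials lower the
first by one and preserve the second. The shifts $[1]$, $q$ and $\lambda$ raise
degrees. For $f\in R$ with non-negative coefficients, $\oplus_fM$ is the
corresponding direct sum of shifts of $M$.

In this subsection the ground ring is a field. A graded vector space is
\emph{c.b.l.f.} if it has finite total dimension in each $\bZ^2$-degree and cone
bounded support. A complex with c.b.l.f.\ homology has a graded Euler
characteristic $\chi\in R$. For a dg-algebra $A$, let $\cD^{cblf}(A)$ be the full
subcategory of the derived category $\cD(A)$ formed by the modules with c.b.l.f.\
homology. (One may also ask for the homology to be bounded below in $h$; the
proofs are unchanged.)

Following \cite{Na}, the \emph{asymptotic Grothendieck group} $\KO(A)$ is the
Grothendieck group of $\cD^{cblf}(A)$ modulo the relations
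\begin{align*}
[M]-[M_0]&=[C]&&\text{if $M$ is the Milnor colimit of }M_0\to M_1\to\cdots,\\
[M_0]-[M]&=[C]&&\text{if $M$ is the Milnor limit of }\cdots\to M_1\to M_0.
\end{align*}
Here $C$ is the direct sum of the cones of all the arrows, and all objects are
required to lie in $\cD^{cblf}(A)$. It is an $R$-module with $f[M]=[\oplus_fM]$,
and ${}_\bQ\KO(A)=\KO(A)\otimes_R\bQ\pp{q,\lambda}$.

The next lemma is a variant of results of \cite{Na}. We prove it directly, since
our algebras have elements of negative $q$-degree.

\begin{lem}\label{lem:K0}
Let $A$ be concentrated in non-negative homological degrees. Suppose that
$H=H_0(A)$ is a finite module over a central subalgebra generated by finitely many
elements of degrees $q^i$, $i>0$. Then:
\begin{enumerate}
\item for an idempotent $e\in A$ of degree zero, $M\mapsto\chi(eM)$ induces an
$R$-linear map $\KO(A)\to R$;
\item $\KO(A)$ is generated over $R$ by classes of finite-dimensional graded simple
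$H$-modules.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider one of the above relations in a fixed $\bZ^2$-degree. As $C$ has
finite-dimensional homology there, almost all arrows are quasi-isomorphisms. So
$M$ has the homology of $M_i$ for large $i$, and the relation follows from the
additivity of $\chi$.

(2) The truncations $M_{\ge j}=(\cdots\to M_{j+1}\to\ker d|_{M_j})$ of a module
$M$ are dg-submodules, and the cone of $M_{\ge j+1}\to M_{\ge j}$ is $H_j(M)[j]$.
Their Milnor colimit for $j\to-\infty$ is $M$, and their Milnor limit for
$j\to+\infty$ is $0$. Hence $[M]=[N]$, where $N$ is the homology of $M$, viewed as
an $H$-module with zero differential.

Let $I\subset H$ be the ideal generated by the given central elements. Then $H/I$
is finite-dimensional. Let $J\subset H$ be the preimage of its graded radical, so
that a power of $J$ lies in $I$. The $q$-degrees of $N$ are bounded below in each
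$\lambda$-degree, so $J^kN$ vanishes in any given degree for large $k$. The Milnor
limit of the $J^kN$ is therefore $0$, and $[N]=[\bigoplus_kJ^kN/J^{k+1}N]$. This
is a module over the graded semisimple algebra $H/J$. It is thus a finite sum of
modules $V\otimes S$, with $S$ simple and $V$ a c.b.l.f.\ vector space.

It remains to see that $[V\otimes S]=\chi(V)[S]$. Write $\chi(V)=f^+-f^-$, where
$f^\pm$ are the graded dimensions of spaces $V^\pm$ in homological degree zero.
Then $U=V\oplus V^+[1]\oplus V^-$ has $\chi(U)=0$, so its Poincar\'e polynomial in
each $\bZ^2$-degree is divisible by $1+h$. Splitting the quotients into negative
and positive parts gives c.b.l.f.\ spaces $X,Y$ with
$U\oplus X\oplus X[1]\cong Y\oplus Y[1]$. As $[1]$ acts by $-1$ on classes, we get
$[U\otimes S]=0$.
\end{proof}

\subsection{Signed permutations}
Let $W_n$ be the group of signed permutations of $\{1,\dots,n\}$. It is a Coxeter
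group of type $B$, generated by the sign change $s_0$ of $1$ and the
transpositions $s_k=(k\ \,k{+}1)$. Its \emph{braid moves} are
\[
s_ks_l=s_ls_k\ \ (|k-l|>1),\qquad s_ks_{k+1}s_k=s_{k+1}s_ks_{k+1}\ \ (k\ge1),
\qquad s_0s_1s_0s_1=s_1s_0s_1s_0.
\]
We draw a word as a diagram on $n$ strands, with its rightmost letter at the
bottom. The letter $s_k$, $k\ge1$, is a crossing, and $s_0$ is a \emph{nail} on the
strand in position $1$. For a word representing $w$, the strand starting at $i$
ends at $|w(i)|$, and the sign of $w(i)$ is the parity of its number of nails.

Each letter has a \emph{wall} in $\mathbb R^n$. For a nail on the strand starting
at $i$, it is $\xi_i=0$. For a crossing of the strands starting at $i$ and $j$, it
is $\xi_i=(-1)^m\xi_j$, where $m$ counts the nails on these two strands below the
crossing. These are the hyperplanes crossed by the gallery of the word, which goes
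from the chamber of $(1,\dots,n)$ to that of $(w(1),\dots,w(n))$. We use the
following facts \cite[\S\S1.3, 1.4, 2.4, 3.3, 8.1]{BB}.
\begin{itemize}
\item[(W1)] (Matsumoto--Tits.) Two reduced words for $w$ are related by braid
moves. A non-reduced word can be changed by braid moves into one with two equal
adjacent letters.
\item[(W2)] A word for $w$ is reduced if and only if its walls are distinct. They
are then the walls separating $(1,\dots,n)$ from $(w(1),\dots,w(n))$.
\item[(W3)] Every $w\in W_n$ is uniquely a product $cu$, where $u\in W_{n-1}$ and
$c$ is one of the reduced words $s_k\cdots s_{n-1}$ or
$s_{k-1}\cdots s_1s_0s_1\cdots s_{n-1}$ with $1\le k\le n$. Moreover
$\ell(w)=\ell(c)+\ell(u)$.
\end{itemize}

\subsection{NilHecke algebras}\label{ssec:nh}
Let $\sigma_a\in S_m$ be the simple transpositions, and let
$\partial_a(f)=(f-\sigma_af)/(x_a-x_{a+1})$. The nilHecke algebra $\nh_m$ is
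generated by $x_1,\dots,x_m$ and $\tau_1,\dots,\tau_{m-1}$, which act on
$\Bbbk[x_1,\dots,x_m]$ by multiplication and by the $\partial_a$. This module is
free over the symmetric polynomials, with basis the $x^\alpha$ with
$\alpha_a\le m-a$, and $\nh_m$ is its full endomorphism algebra
\cite[\S3]{La}, \cite[\S2.2]{KL}.

For $\rho\in\bN^r$, the algebra $\nh_\rho=\bigotimes_i\nh_{\rho_i}$ is therefore a
matrix algebra over a positively graded polynomial ring. Over a field, it has one
graded simple module up to shift, the tensor product of the coinvariant algebras.
If $\rho_i>0$, the element $x_1^{\rho_i-1}$ of the $i$-th factor acts on it by a
non-zero map.

Let $e_\rho$ be the tensor product of the idempotents
$\tau_{w_0}x_1^{m-1}x_2^{m-2}\cdots x_{m-1}$ for $m=\rho_i$, where $w_0\in S_m$ is
the longest element. Then $\nh_\rho e_\rho$ is the polynomial module, with $1$ in
degree zero, and
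\begin{equation}\label{eq:divided}
\nh_\rho\cong\oplus_f\,\nh_\rho e_\rho,\qquad
f=\prod_iq^{-\binom{\rho_i}2}[\rho_i]_q!.
\end{equation}


\section{Dg-enhanced KLRW algebras}

Let $\Bbbk$ be a commutative ring. Put $Q_i(x)=x^{\mu_i}$ if $\mu_i\in\bN$, and
$Q_i(x)=0$ otherwise. We write out the diagrammatic definition of
\cite[Definition 4.1]{DN} in symbols.

\begin{defn}
Consider diagrams with $b$ black strands and $r$ colored strands labeled
$\mu_1,\dots,\mu_r$. The strand $\mu_1$ is the left edge of the diagram, and the
other $n=b+r-1$ strands occupy positions $1,\dots,n$. For $\rho\in\cP_b$, the
idempotent $1_\rho$ consists of vertical strands arranged as
$\mu_1\bullet^{\rho_1}\cdots\mu_r\bullet^{\rho_r}$. Its \emph{$i$-th block} is
formed by the $\rho_i$ black strands following $\mu_i$. Diagrams are products of
the following generators, with $zz'$ meaning $z$ on top of $z'$:
\begin{itemize}
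\item a dot $x_a$ on the $a$-th black strand, of degree $q^2$;
\item a crossing $\psi_k$ of the strands in positions $k$ and $k+1$, not both
colored; its degree is $q^{-2}$ if both are black, and $q^{\mu_i}$ if one is
$\mu_i$;
\item a nail $\psi_0$ on the strand in position $1$, which must be black, of degree
$hq^{2\mu_1}$.
\end{itemize}
We also write $\tau_a$ for the crossing of the $a$-th and $(a+1)$-th black strands.
The \emph{dgKLRW algebra} $\T_b=\T_b^\um$ is spanned by these diagrams, subject to
the following relations whenever they make sense.
\begin{itemize}
\item[(T1)] Dots commute with dots, nails and colored crossings, and
$\psi_k\psi_l=\psi_l\psi_k$ if $|k-l|>1$.
\item[(T2)] $\tau_af=\sigma_a(f)\tau_a+\partial_a(f)$ for every polynomial $f$ in
the dots.
\item[(T3)] $\psi_k^2=Q_i(x_a)$ if $\psi_k$ crosses the $a$-th black strand with
$\mu_i$, and $\psi_k^2=0$ if $\psi_k$ is a black crossing or a nail.
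\item[(T4)] For $k\ge1$, the difference
$\psi_k\psi_{k+1}\psi_k-\psi_{k+1}\psi_k\psi_{k+1}$ is $\partial_a(Q_i(x_a))$ if
the three strands are, in order, the $a$-th black strand, $\mu_i$ and the
$(a+1)$-th black strand. Otherwise it is zero.
\item[(T5)] $\psi_0\psi_1\psi_0\psi_1=-\psi_1\psi_0\psi_1\psi_0$.
\end{itemize}
The differential kills dots and crossings, and $d\psi_0=Q_1(x_1)$. We put
$\T^\um=\bigoplus_b\T_b$ and $\bP_\rho=\T_b1_\rho$.
\end{defn}

In pictures, (T5) is the type $B$ braid move up to sign:
\[
\tikz[baseline=4ex,thick,scale=.55]{
\draw[purple,double] (0,0)--(0,3);
\draw (1,0)--(2,1)--(0,2.3)--(1,3); \draw (2,0)--(0,1.1)--(2,2.2)--(2,3);
\filldraw[fill=white] (0,1.1) circle (.15); \filldraw[fill=white] (0,2.3) circle (.15);}
\quad=\ -\quad
\tikz[baseline=4ex,thick,scale=.55]{
\draw[purple,double] (0,0)--(0,3);
\draw (1,3)--(2,2)--(0,.7)--(1,0); \draw (2,3)--(0,1.9)--(2,.8)--(2,0);
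\filldraw[fill=white] (0,1.9) circle (.15); \filldraw[fill=white] (0,.7) circle (.15);}
\]

As in \cite[\S5]{DN}, we also use a deformation. Take a variable $\delta_i$ of
degree $q^{2\mu_i}$ for each $\mu_i\notin\bN$. Let $\hT_b$ be the algebra over
$\bZ[\delta]$ with the same presentation, but with $Q_i=\delta_i$ for these $i$.
Then $\T_b=\hT_b\otimes_{\bZ[\delta]}\Bbbk$, where $\delta_i\mapsto0$.

\subsection{Basis}
Forgetting dots and replacing $\psi_k$ by $s_k$ turns a diagram into a word in
$W_n$. Let ${}_\kappa W_\rho$ be the set of $w\in W_n$ that send the position of
each of $\mu_2,\dots,\mu_r$ in $1_\rho$ to its position in $1_\kappa$, with
positive sign. The word of any diagram in $1_\kappa\T_b1_\rho$ represents an
element of ${}_\kappa W_\rho$. Restriction to the black strands is a bijection
${}_\kappa W_\rho\to W_b$, $w\mapsto\bar w$.

\begin{lem}\label{lem:words}
Every reduced word for $w\in{}_\kappa W_\rho$ is the word of a diagram in
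$1_\kappa\T_b1_\rho$. Erasing its colored strands gives a reduced word for
$\bar w$.
\end{lem}

\begin{proof}
The colored coordinates of $(1,\dots,n)$ and of $(w(1),\dots,w(n))$ are positive
and increasing. So no wall involving only these coordinates separates the two
points. By (W2), colored strands are not nailed and do not cross each other. After
erasing them, the remaining walls are still distinct.
\end{proof}

\begin{thm}\label{thm:basis}
For each $w\in{}_\kappa W_\rho$ and $\alpha\in\bN^b$, choose a diagram
$D(w,\alpha)$ whose word is a reduced word for $w$, with $\alpha_a$ dots placed
anywhere along the strand that starts as the $a$-th black one. These diagrams form
a $\Bbbk$-basis of $1_\kappa\T_b1_\rho$ and a $\bZ[\delta]$-basis of
$1_\kappa\hT_b1_\rho$.
\end{thm}

The proof is given in Section~\ref{sec:basis}.

\begin{rem}
The basis of \cite[Theorem 4.6]{DN} is one such choice. It starts from a
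left-adjusted reduced word for an unsigned permutation. In such a word, each strand
reaches a position where it has on its left only strands that it never crosses
(see \cite[\S2.2.1]{NV2}). Any chosen set of black strands is then pulled from
these positions to a nail and back. A detour meets each strand on its left once
before and once after the nail, hence on two different walls. The resulting words
are reduced by (W2), and there is one for each element of ${}_\kappa W_\rho$.
\end{rem}

\subsection{Removing the last strand}
Adding a black strand on the right defines a map $\T_b\to\T_{b+1}$, which sends $1$
to $1_{b,1}=\sum_{\rho\in\cP_b}1_{\rho+\eps_r}$. Put $y=x_{b+1}$. For
$\kappa\in\cP_{b+1}$ and $1\le a\le b+1$, we define two diagrams $c_a^\pm$ with top
$1_\kappa$. In both, the bottom right strand is black and ends as the $a$-th black
strand, and the other strands do not cross each other. In $c_a^+$ it goes there
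directly, while in $c_a^-$ it first goes to the left edge and is nailed. Adding up
the weights of the strands that it meets, we find
\begin{equation}\label{eq:deg}
\deg c_a^+=q^{|\um|-2b-m_a},\qquad \deg c_a^-=h\,q^{|\um|-2b+m_a}.
\end{equation}

\begin{cor}\label{cor:decomp}
The following hold for $\T$ and for $\hT$.
\begin{enumerate}
\item For $\kappa\in\cP_{b+1}$, there is a decomposition of graded right
$\T_b$-modules
\[
1_\kappa\T_{b+1}1_{b,1}=\bigoplus_{a=1}^{b+1}\ \bigoplus_{p\ge0}\
\bigl(c_a^+y^p\,\T_b\oplus c_a^-y^p\,\T_b\bigr),
\]
in which each summand is a shifted copy of $1_{\kappa\sm a}\T_b$. In any summand,
the $p$ dots may be placed at another height on their strand.
\item If $r\ge2$ and $\rho_r=0$, then
$1_\kappa\T_b^\um1_\rho\cong q^{\kappa_r\mu_r}\,1_{\kappa'}\T_b^{\um'}1_{\rho'}$ as
graded modules over the ground ring.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:basis} with the reduced words $cu$ of (W3). The word $c$
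describes the path of the bottom right strand. In (1) it is one of the $c_a^\pm$.
In (2) that strand is $\mu_r$, and it has to cross exactly the last $\kappa_r$
black strands.
\end{proof}


\section{Basis theorem}\label{sec:basis}

It suffices to prove Theorem~\ref{thm:basis} for $\hT_b$, since a basis remains a
basis after base change. Fix a reduced word for each $w\in{}_\kappa W_\rho$, and
let $\psi_w\in1_\kappa\hT_b1_\rho$ be its diagram without dots.

\subsection{Spanning}
Filter $\hT_b$ by the length of the word of a diagram. Modulo shorter diagrams,
the relations say that dots slide along strands, that a braid move changes at most
the sign, and that two equal adjacent letters give zero. A braid move preserves the
set of nailed strands and the set of pairs of strands that cross, so it takes
diagrams to diagrams. By (W1), a diagram with a non-reduced word is a combination
of shorter ones, and
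\[
D(w,\alpha)=\pm\psi_wx^\alpha+(\text{shorter diagrams}).
\]
By induction on the length, the $\psi_wx^\alpha$ with $\ell(w)\le m$ span the
$m$-th step of the filtration. The $D(w,\alpha)$ are related to them by a
triangular matrix with diagonal entries $\pm1$. It only remains to show that the
$\psi_wx^\alpha$ are linearly independent.

\subsection{A skew group algebra}
Let $\bK_b=\bQ(\delta,x_1,\dots,x_b)$ and
\[
A_b=\bigl(\bK_b\otimes\textstyle\bigwedge(\theta_1,\dots,\theta_b)\bigr)\rtimes S_b,
\]
where $S_b$ permutes both the $x_a$ and the $\theta_a$. Put
$t_a=(x_a-x_{a+1})^{-1}(1-\sigma_a)\in A_b$.

\begin{lem}\label{lem:Phi}
There are $\bZ[\delta]$-linear maps $\Phi:1_\kappa\hT_b1_\rho\to A_b$, compatible
with products, such that $x_a\mapsto x_a$, $\tau_a\mapsto t_a$,
$\psi_0\mapsto\theta_1$, and a crossing of $\mu_i$ with the $a$-th black strand is
sent to $Q_i(x_a)$ if the black strand moves left and to $1$ if it moves right.
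\end{lem}

\begin{proof}
Relations (T1)--(T3), and (T4) for three black strands, are immediate or are the
usual identities for divided differences. If the colored strand in (T4) is an
outer one, the relation holds because $t_a$ commutes with $Q_i(x_a)Q_i(x_{a+1})$.
If it is the middle one, the relation is
$Q_i(x_a)t_a-t_aQ_i(x_{a+1})=\partial_a(Q_i(x_a))$, which follows from (T2).

For (T5), let $\eta=(\theta_1-\theta_2)/(x_1-x_2)$. Then
$t_1\theta_1=\eta+\theta_2t_1$, so $t_1\theta_1t_1=\eta t_1$ and
\[
\theta_1t_1\theta_1t_1+t_1\theta_1t_1\theta_1
=\theta_1\eta t_1+\eta(\eta+\theta_2t_1)=(\theta_1-\theta_2)\eta\,t_1=0.\qedhere
\]
\end{proof}

\subsection{Linear independence}
For $v\in W_b$, let $|v|\in S_b$ be the underlying permutation, and let
$\langle v\rangle=\theta_I|v|$, where $\theta_I$ is the ordered product of the
$\theta_{|v(a)|}$ with $v(a)<0$. The $\langle v\rangle$ form a basis of $A_b$ as a
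right $\bK_b$-vector space. Substituting $s_0\mapsto\theta_1$ and
$s_a\mapsto\sigma_a$ in a word for $v$ gives $0$ if some strand is nailed twice,
and $\pm\langle v\rangle$ otherwise.

Now expand each factor $t_a$ of $\Phi(\psi_w)$ into its two terms, and move all
rational functions to the right. Colored crossings contribute non-zero elements of
$\bK_b$, so the result is a sum over subwords of the word formed by the black
strands. That word is a reduced word for $\bar w$ by Lemma~\ref{lem:words}, and by
(W2) it nails no strand twice. Hence
\[
\Phi(\psi_w)\in\langle\bar w\rangle\,\bK_b^\times+
\sum_{\ell(v)<\ell(\bar w)}\langle v\rangle\,\bK_b.
\]
As $w\mapsto\bar w$ is injective, the $\Phi(\psi_w)$ are linearly independent over
$\bK_b$. So the $\psi_wx^\alpha$ are linearly independent over $\bZ[\delta]$, and
Theorem~\ref{thm:basis} is proved.\qed

\smallskip

The proof shows that $\Phi$ embeds $\hT_b$ in the matrix algebra
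$\Mat_{\cP_b}(A_b)$. The Koszul differential of $A_b$, which sends $\theta_a$ to
$Q_1(x_a)$ and kills $\bK_b\rtimes S_b$, restricts to the differential of $\hT_b$.
In particular, the latter is well defined.


\section{Categorification of \texorpdfstring{$L(\um)$}{L(mu)}}

\subsection{Categorical action}
As in \cite[\S6.1]{DN}, define functors by
\begin{align*}
\F M&=\T_{b+1}1_{b,1}\otimes^{\mathrm L}_{\T_b}M,&
\K M&=q^{|\um|-2b}M&&\text{for }M\in\cD(\T_b),\\
\E M&=q^{2b+1-|\um|}\,1_{b,1}M&&&&\text{for }M\in\cD(\T_{b+1}).
\end{align*}
In Corollary~\ref{cor:decomp}(1), the $c_a^+y^p$ are cycles, and the $d(c_a^-y^p)$
contain no nail. Thus the summands with sign $+$ form a right dg-submodule. Both it
and the quotient are direct sums of shifts of dg-modules $1_{\kappa\sm a}\T_b$. So
$\T_{b+1}1_{b,1}$ is cofibrant as a right module, and $\F$ is computed by the
ordinary tensor product.

By (T1) and (T2), symmetric polynomials in the dots are central cycles in $\T_b$.
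So are the coefficients of the expansion in powers of $y^{-1}$ of
\[
G(y)=(-1)^b\,\frac{Q_1(y)\cdots Q_r(y)}{(y-x_1)^2\cdots(y-x_b)^2}.
\]
Writing $(\cdot)_+$ for the polynomial part in $y$, we get a map of dg-bimodules
\[
h_\um:q^{2|\um|-4b}\,\T_b[y]\to\T_b[y],\qquad z\mapsto(G(y)z)_+.
\]
Since $\tau_b$ is a cycle commuting with $\T_{b-1}$, there is also a map of
dg-bimodules
\[
\hat\psi:q^{-2}\,\T_b1_{b-1,1}\otimes_{\T_{b-1}}1_{b-1,1}\T_b\to
1_{b,1}\T_{b+1}1_{b,1},\qquad z\otimes z'\mapsto z\tau_bz',
\]
whose source is zero if $b=0$. The following gives
\cite[Proposition 6.4 and Theorem 6.5]{DN}, with an explicit choice of $h_\um$. It
is not needed in \S\ref{ssec:cat}.

\begin{thm}\label{thm:comm}
The map $\hat\psi$ is injective, and its cokernel is isomorphic to $\cone(h_\um)$
as a dg-bimodule. Hence there is a quasi-isomorphism of dg-functors
\[
\cone(\F\E\to\E\F)\xrightarrow{\ \simeq\ }
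\cone\Bigl(\bigoplus_{p\ge0}q^{2p+1}\K\xrightarrow{\ h_\um\ }
\bigoplus_{p\ge0}q^{2p+1}\K^{-1}\Bigr).
\]
If some $\mu_i$ is not in $\bN$, then $h_\um=0$. Otherwise, with $m=|\um|-2b$, the
right side is quasi-isomorphic on $\cD(\T_b)$ to $\oplus_{[m]_q}\id$ if $m\ge0$,
and to $\oplus_{[-m]_q}\id[1]$ if $m\le0$.
\end{thm}

\begin{proof}
We prove the first statement for $\hT$. All modules involved are free over
$\bZ[\delta]$, so it then holds after base change.

Put $B=1_{b,1}\hT_{b+1}1_{b,1}$, and decompose both $\hT_b1_{b-1,1}$ and $B$ by
Corollary~\ref{cor:decomp}(1). The map $\hat\psi$ extends the moving strand of
$c_a^\pm x_b^p$ by one crossing at the bottom. It thus identifies its source with
the summands of $B$ with $a\le b$. The summands with $a=b+1$ give
\begin{equation}\label{eq:B}
B=\operatorname{im}\hat\psi\ \oplus\ \hT_b[y]\ \oplus\ \Theta\,\hT_b[y],
\qquad\Theta=\psi_n\cdots\psi_1\psi_0\psi_1\cdots\psi_n1_{b,1},
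\end{equation}
where $n=b+r-1$.

View $B$ inside $\Mat_{\cP_b}(A_{b+1})$ and put $\theta=\theta_{b+1}$. Let
$\pi:A_{b+1}\to A_b\pp{y^{-1}}\oplus\theta A_b\pp{y^{-1}}$ discard the terms whose
permutation is not in $S_b$, and expand the others in powers of $y^{-1}$. This is a
map of dg-bimodules over $A_b[y]$, which we apply entrywise. With
$f=(x_b-y)^{-1}$ and $g=G/Q_1(y)\neq 0$, we claim that
\begin{equation}\label{eq:pi}
\pi(z\tau_bz')=zfz'\in y^{-1}\hT_b[[y^{-1}]]\quad(z,z'\in\hT_b),\qquad
\pi(\Theta)\in\theta g+\hT_b\pp{y^{-1}}.
\end{equation}
The first formula holds because $t_b=f(1-\sigma_b)$. We prove the second on each
idempotent by induction on $n$, the case $n=0$ being $\Theta=\theta$. Write
$\Theta=\psi_n\Theta'\psi_n$, where $\Theta'$ is the same element with one strand
fewer. If the strand in position $n$ is colored, then $\Theta=\Theta'Q_r(y)$ in
$A_{b+1}$, and we are done. If it is black, then $\Theta'\in\hT_b$, and expanding
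the two outer crossings gives
\[
\pi(\Theta)=f\Theta'f-f\,\pi(\sigma_b\Theta'\sigma_b)\,f.
\]
Here $\pi(\sigma_b\Theta'\sigma_b)$ is the series attached to $\Theta'$ by the
induction hypothesis, with $x_b,\theta_b$ renamed $y,\theta$. So the coefficient of
$\theta$ is multiplied by $-f^2$, and the rest stays in $\hT_b\pp{y^{-1}}$. This
proves \eqref{eq:pi}.

By \eqref{eq:B} and \eqref{eq:pi}, $\pi$ maps $B$ to the dg-bimodule
$\hT_b\pp{y^{-1}}\oplus\theta g\,\hT_b[y]$. As $g$ is central and
$d(\theta g)=G$, the quotient of this bimodule by $y^{-1}\hT_b[[y^{-1}]]$ is
$\cone(h_\um)$. The induced map $B\to\cone(h_\um)$ kills
$\operatorname{im}\hat\psi$, is the identity on $\hT_b[y]$, and sends $\Theta y^p$
to $\theta gy^p$ modulo $\hT_b[y]$. By \eqref{eq:B}, it identifies the cokernel of
$\hat\psi$ with $\cone(h_\um)$.

Shifting by $q^{2b+1-|\um|}$ gives the quasi-isomorphism of functors. If some
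$\mu_i\notin\bN$, then $G=0$ in $\T_b\pp{y^{-1}}$. Otherwise
$G=\pm y^m(1+O(y^{-1}))$. For $m\ge0$, the map $h_\um$ is then injective with
cokernel $\bigoplus_{p<m}y^p\T_b$. For $m\le0$, it is surjective with kernel
$\bigoplus_{p<-m}y^p\T_b$.
\end{proof}

\subsection{Categorification theorem}\label{ssec:cat}
From now on, $\Bbbk$ is a field. By Theorem~\ref{thm:basis}, $\T_b$ is a finite
module over the central subalgebra of symmetric polynomials in the dots. So the
$\bP_\rho$ are c.b.l.f., and Lemma~\ref{lem:K0} applies to $\T_b$. We put
$\KO(\T^\um)=\bigoplus_b\KO(\T_b)$.

\subsubsection{Simple modules}

\begin{prop}\label{prop:simples}
Up to isomorphism and shift, $H=H_0(\T_b)$ has at most $|\cP_b^\um|$ graded simple
modules.
\end{prop}

\begin{proof}
For a graded simple module $S$, let $\rho$ be the smallest element of $\cP_b$ with
$1_\rho S\ne0$. We show that $\rho$ determines $S$ up to shift, and that
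$\rho\in\cP_b^\um$. Let $\bar H$ be the quotient of $H$ by the ideal generated by
the $1_\kappa$ with $\kappa<\rho$. Then $S$ is an $\bar H$-module.

Dots and crossings inside the blocks give a map
$\nh_\rho\to1_\rho\bar H1_\rho$, and we claim that it is surjective. The target is
spanned by the $D(w,\alpha)$ without nails, for any choice of reduced words. If $w$
preserves the blocks, then $D(w,\alpha)$ lies in the image. Otherwise, some black
strand starts in a block $i$ and ends to the left of $\mu_i$. Among the strands
starting in this block, take the one that ends furthest to the left. It crosses
$\mu_i$ and all the strands between itself and $\mu_i$. So $w$ has a reduced word
that begins with these crossings. For this word, $D(w,\alpha)$ factors through
$1_\kappa$ with $\kappa=\rho+\eps_{i-1}-\eps_i<\rho$, and vanishes in $\bar H$.

Now $1_\rho S$ is a graded simple module over $1_\rho\bar H1_\rho$, so up to shift
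it is the unique graded simple $\nh_\rho$-module of \S\ref{ssec:nh}. This
determines $S$, which is the quotient of
$\bar H1_\rho\otimes_{1_\rho\bar H1_\rho}1_\rho S$ by its largest submodule killed
by $1_\rho$.

Finally, suppose that $\mu_i\in\bN$ and $\rho_i>0$, and let $x$ be a dot on the
first strand of block $i$. Then $x^{\mu_i}1_\rho=0$ in $\bar H$. Indeed, it is the
boundary of a nail if $i=1$, and by (T3) it factors through
$1_{\rho+\eps_{i-1}-\eps_i}$ if $i>1$. But $x^{\rho_i-1}$ does not kill $1_\rho S$,
so $\rho_i\le\mu_i$.
\end{proof}

\subsubsection{Characters}
For $M\in\cD^{cblf}(\T_b)$ and $v\in L_b$, consider the elements
\[
\ch(M)=\bigl(\chi(1_\kappa M)\bigr)_{\kappa\in\cP_b},\qquad
\iota(v)=\bigl((v_\kappa,v)\bigr)_{\kappa\in\cP_b}
\]
of $\bQ\pp{q,\lambda}^{\cP_b}$. By Lemma~\ref{lem:K0}(1), $\ch$ is an $R$-linear
map on $\KO(\T_b)$. The map $\iota$ is injective, since the $v_\kappa$ span $L_b$
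and the form is non-degenerate.

\begin{prop}\label{prop:ch}
The functors $\E$, $\F$ and $\K$ preserve c.b.l.f.\ homology. If
$\ch(M)=\iota(v)$, then
\[
\ch(\E M)=\iota(Ev),\qquad\ch(\F M)=\iota(Fv),\qquad\ch(\K M)=\iota(Kv).
\]
Moreover, $\ch(\bP_\rho)=\iota(v_\rho)$ for all $\rho\in\cP_b$.
\end{prop}

\begin{proof}
The case of $\K$ is clear. For $M\in\cD^{cblf}(\T_{b+1})$, we have
$1_\kappa\E M=q^{2b+1-|\um|}1_{\kappa+\eps_r}M$. As
$v_{\kappa+\eps_r}=Fv_\kappa$, formula \eqref{eq:adj} gives
\[
\chi(1_\kappa\E M)=q^{2b+1-|\um|}(Fv_\kappa,v)=(v_\kappa,Ev).
\]
For $M\in\cD^{cblf}(\T_b)$, the complex $1_\kappa\F M$ has the subcomplex
$\bigoplus_{a,p}c_a^+y^p\otimes1_{\kappa\sm a}M$, with quotient
$\bigoplus_{a,p}c_a^-y^p\otimes1_{\kappa\sm a}M$. So its homology is c.b.l.f., and
by \eqref{eq:deg},
\[
\chi(1_\kappa\F M)
=\sum_aq^{|\um|-2b}\,\frac{q^{-m_a}-q^{m_a}}{1-q^2}\,\chi(1_{\kappa\sm a}M)
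=q^{|\um|-2b-1}\sum_a[m_a]_q\,\chi(1_{\kappa\sm a}M).
\]
This equals $(v_\kappa,Fv)$ by \eqref{eq:formF}.

We prove the last statement by induction on $b+r$. For $b=0$, both sides are $1$.
If $\rho_r>0$, then $\bP_\rho=\F\bP_{\rho-\eps_r}$ and $v_\rho=Fv_{\rho-\eps_r}$.
If $\rho_r=0$ and $r\ge2$, then $v_\rho=v_{\rho'}\otimes v_{\mu_r}$, and we compare
Corollary~\ref{cor:decomp}(2) with \eqref{eq:formI}.
\end{proof}

\subsubsection{Categorification theorem}
We can now prove \cite[Theorem 6.14]{DN}. We make explicit the grading shift that
goes with the divided powers.

\begin{thm}\label{thm:main}
The functors $\E$, $\F$ and $\K$ induce an action of $U_q(\slt)$ on
${}_\bQ\KO(\T^\um)$, and there is an isomorphism of $U_q(\slt)$-modules
\[
\gamma:L(\um)\xrightarrow{\ \simeq\ }{}_\bQ\KO(\T^\um),\qquad
v_\rho\mapsto[\bP_\rho]\quad(\rho\in\bN^r).
\]
It sends $\overline v_\rho$ to the class of
$q^{-\sum_i\binom{\rho_i}2}\,\T_be_\rho$, where $\rho\in\cP_b$.
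\end{thm}

\begin{proof}
Fix $b$, and let $N=|\cP_b^\um|$, which is $\dim L_b$ by Lemma~\ref{lem:vbasis}. By
Lemma~\ref{lem:K0}(2) and Proposition~\ref{prop:simples}, the $R$-module
$\KO(\T_b)$ is generated by at most $N$ classes of simple modules. By
Proposition~\ref{prop:ch}, the span of their characters contains $\iota(L_b)$,
which has dimension $N$. So these characters form a basis of $\iota(L_b)$. It
follows that $\ch$ is injective on $\KO(\T_b)$ and induces an isomorphism
${}_\bQ\KO(\T_b)\to\iota(L_b)$.

Put $\gamma=\ch^{-1}\circ\,\iota$. This is an isomorphism, and
$\gamma(v_\rho)=[\bP_\rho]$ by Proposition~\ref{prop:ch}. The same proposition
shows that $[M]=\gamma(v)$ implies
\[
[\E M]=\gamma(Ev),\qquad[\F M]=\gamma(Fv),\qquad[\K M]=\gamma(Kv).
\]
Hence the three functors descend to linear operators on the Grothendieck group,
which $\gamma$ identifies with $E$, $F$ and $K$. The last statement follows by
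inducing \eqref{eq:divided} along $\nh_\rho\to1_\rho\T_b1_\rho$.
\end{proof}


\end{document}
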